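\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mng}{${\rm MN}_\gamma$}

\begin{document}

\title{\bf The Limits of Hagedorn Universality\\ in $\gamma$-Deformed Plane Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hagedorn temperature of the pp-wave of the $\gamma$-deformed Maldacena-N\'u\~nez background was found in hep-th/0602215 to be independent of $\gamma$, and the same has since been found in other deformed theories. We compute this temperature with chemical potentials for the transverse spins, treating level matching exactly. It is fixed by the minimum of the world-sheet pressure over one boost parameter. It is independent of $\gamma$ if and only if the equilibrium density of the dipole charge vanishes. Otherwise it increases strictly with $|\gamma|$ and tends to the Hagedorn temperature of the dipole-neutral sector. We also obtain the full leading asymptotics of the partition function, including its coefficient. The results extend to the deformed Klebanov-Strassler and maximally supersymmetric waves. If the null direction is compact, the dependence on $\gamma$ disappears at every radius, so decompactification does not commute with the limit of long strings.
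\end{abstract}

\section{Introduction}

Gravity duals of confining gauge theories contain Kaluza-Klein (KK) modes at the scale of the glueballs. This makes it hard to tell which of their predictions belong to the gauge theory of interest. The Maldacena-N\'u\~nez (MN) dual of $\cN=1$ SYM \cite{MN} is the standard example. G\"ursoy and N\'u\~nez \cite{GN} proposed the Lunin-Maldacena, or TsT, deformation \cite{LM} as a diagnostic. It acts only on the charged KK fields, so a quantity that changes with the deformation parameter $\gamma$ cannot be a property of pure SYM.

G\"ursoy \cite{G} applied this test to string thermodynamics. He took a Penrose limit of the deformed background \mng, quantized the string, and found the same Hagedorn temperature $T_H$ as in the undeformed wave \cite{GPSS,PV}. His explanation was that the deformation shifts the mode number, which becomes a continuous variable for long strings. He expected the same for the Klebanov-Strassler (KS) wave and for the wave of $\beta$-deformed $\cN=4$ SYM.

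Later work has supported this universality. Hamilton, Murugan and Prinsloo \cite{HMP} established it for the $\beta$-deformed wave without spin chemical potentials. They noticed that $\gamma$ changes the width of the level-matching integral, and hence the coefficient of the singularity. For the real $\beta$ and $\gamma_i$ deformations of planar $\cN=4$ SYM, $T_H$ was shown to be undeformed at one loop by Fokken and Wilhelm \cite{FW} and at any coupling by Harmark and Wilhelm \cite{HW}. Separately, chemical potentials have been studied in undeformed waves \cite{GSS,BLT,HKO} and in holographic backgrounds \cite{spin,BCCC}, and the asymptotic density of states of solvable waves was studied in \cite{Can}. To our knowledge, the joint effect of the deformation and of spin chemical potentials on a plane wave has not been determined.

In this paper we determine it. The shift of the mode number drops out of the energy, but it stays in the level-matching condition. There it forces a string with dipole charge $Q$ to carry a world-sheet current proportional to $\gamma Q$, which costs entropy. Our conclusions are as follows.
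\begin{itemize}
\item The Hagedorn temperature is given, for any $\gamma$ and any admissible chemical potentials, by the equation (\ref{hag}). It follows from the asymptotic formula (\ref{main}), which is exact up to a factor tending to one.
\item $T_H$ is independent of $\gamma$ if and only if the density of $Q$ vanishes at the undeformed Hagedorn point. In every other case it is strictly increasing in $|\gamma|$. The result of \cite{G} is the special case of zero chemical potentials.
\item As $|\gamma|\to\infty$, $T_H$ tends to the Hagedorn temperature of the sector $Q=0$. In that sector even the coefficient of the asymptotics is independent of $\gamma$.
\item With a compact null direction the leading asymptotics is independent of $\gamma$ for all chemical potentials allowed in the undeformed wave.
\end{itemize}
These statements also hold for the deformed KS wave, which settles the expectation of \cite{G} for that case. They concern the single-string partition function at zero string coupling.

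Section 2 describes the waves and their spectra. In sections 3 and 4 we compute the partition function and its UV asymptotics. Section 5 analyzes the dependence on $\gamma$, and section 6 treats the compact case. A discussion follows, and three appendices contain the KS wave and the estimates.

\section{The background and the spectrum}

\subsection{The \mng\ pp-wave}

The wave found in \cite{G} has
\begin{align}
ds^2&=-4dx^+dx^-+d\vec x^{\,2}+d\vec y^{\,2}+d\vec z^{\,2}
-\Big[\big(\tfrac{m_0^2}{9}+\lambda^2\big)(y_2^2+y_3^2)+(m_0^2+\lambda^2)(z_1^2+z_2^2)\Big](dx^+)^2,\nonumber\\
H_3&=2\lambda\,(dy_2\wedge dy_3+dz_2\wedge dz_1)\wedge dx^+ ,
\end{align}
and the same RR flux $\tilde F_3$ as the undeformed wave. Here $\vec x,\vec y\in{\mathbb R}^3$, $\vec z\in{\mathbb R}^2$, $m_0^2=(\alpha'g_sN)^{-1}$, and
\be
\lambda=\tfrac12 m_0\bar\gamma ,
\ee
where $\bar\gamma$ is the dimensionless deformation parameter that is held fixed in the Penrose limit. Let $J=(J_y,J_z)$ generate the rotations of the oriented planes $(y_2,y_3)$ and $(z_2,z_1)$. The dipole charge is
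\be
Q=t\cdot J,\qquad t=(1,1).
\ee

Put $\ell=\alpha'p^+$. The spectrum of \cite{G} consists of sixteen species $s$ of oscillators, with spins $j_s$ and dipole charges $q_s=t\cdot j_s$. The mode $n\in{\mathbb Z}$ has light-cone energy
\be\label{spec}
\eps_s\Big(\frac n\ell+\lambda q_s\Big),\qquad \eps_s(k)=\sqrt{k^2+M_s^2},
\ee
with the following data:
\begin{center}
\begin{tabular}{l|c|c|c|c}
 & number & $M_s$ & $j_s$ & $q_s$\\ \hline
bosons $\vec x,y_1$ & 4 & $0$ & $(0,0)$ & $0$\\
bosons $y_2,y_3$ & 2 & $M_y=m_0/3$ & $\pm(1,0)$ & $\pm1$\\
bosons $z_1,z_2$ & 2 & $M_z=m_0$ & $\pm(0,1)$ & $\pm1$\\
fermions & 4 & $m_0/3$ & $\pm(\frac12,\frac12)$ & $\pm1$\\
fermions & 4 & $2m_0/3$ & $\pm(\frac12,-\frac12)$ & $0$
\end{tabular}
\end{center}
The shift by $\lambda q_s$ is an instance of a general fact. A string on a TsT-deformed background is equivalent to a string on the original background with twisted boundary conditions \cite{Fro}.

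\subsection{Other deformed waves}

Apart from the closed formulas in sections 5.3 and 5.4, we will not need the relativistic form of $\eps_s$. We use only the shift in (\ref{spec}) and the following properties.
\begin{enumerate}
\item[(a)] There are $d\ge0$ flat bosons, with $\eps_s=|k|$ and $j_s=0$. The other bosons, which we call massive, have $\inf\eps_s>0$. Every $\eps_s$ is non-negative and Lipschitz, and $\eps_s(k)-|k|$ is bounded.
\item[(b)] Every $\eps_s$ is even, and the list of species is invariant under $j_s\to-j_s$.
\item[(c)] The $q_s$ are integers. There is a charged boson, a fermion with $q_s=0$ and a fermion with $q_s=1$.
\item[(d)] The zero-point energy is $E_0=e_0\ell+o(1)$ as $\ell\to\infty$, with $e_0$ independent of $\lambda$.
\end{enumerate}
For \mng, (a)--(c) are read from the table with $d=4$, and (d) is shown in appendix B.

The $(J,0,0)$ wave of $\beta$-deformed $\cN=4$ SYM \cite{LM,HMP} also has these properties. There $d=0$, all masses are equal, and $Q=J_2-J_3$ is a difference of R-charges. For the deformed KS wave, $d=3$ and the dispersion relations are not relativistic. We verify (a)--(d) for it in appendix A.

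\section{The thermal partition function}

In terms of the occupation numbers $N_{s,n}$, the Hamiltonian, the spins and the level-matching operator are
\be
H=\frac{p_\perp^2}{2p^+}+E_0+\sum_{s,n}\eps_s\Big(\frac n\ell+\lambda q_s\Big)N_{s,n},\qquad
J=\sum_{s,n}j_sN_{s,n},\qquad \cN=\sum_{s,n}nN_{s,n}.
\ee
For the flat bosons the mode $n=0$ is replaced by the momentum $p_\perp$. We add chemical potentials $\mu$ to the ensemble of \cite{G}:
\be\label{Z}
\cZ=\int_{p_0}^\infty dp^+\,Z(\ell),\qquad
Z(\ell)={\rm tr}_{\cN=0}\;e^{-\beta(p^++H-\mu\cdot J)} .
\ee
The arbitrary cutoff $p_0>0$ removes the particle limit, which has no bearing on the Hagedorn divergence. With this normalization of $\beta$, the flat-space Hagedorn temperature is $T_0=1/(2\pi\sqrt{\alpha'})$.

On physical states we may multiply the Boltzmann factor by $e^{\beta v\cN/\ell}$ for any real $v$. In the usual integral over the torus modulus, this moves the contour to ${\rm Im}\,\tau_1=-v\tau_2$. The mode $(s,n)$ then has weight $e^{-\beta\delta_s(n/\ell)}$, where
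\be\label{delta}
\delta_s(k)=\eps_s(k+\lambda q_s)-vk-\mu\cdot j_s .
\ee
Define
\be
I=\{\,v\in(-1,1):\ \inf_k\delta_s(k)>0\ \text{ for all massive bosons}\,\}.
\ee
This is an open interval that does not depend on $\beta$. We call $\mu$ admissible if $I$ is not empty, and we consider only such $\mu$. For \mng, $v$ lies in $I$ precisely when
\be\label{adm}
|\mu_i-\lambda v|<M_i\sqrt{1-v^2},\qquad i=y,z.
\ee

For $v\in I$ the unconstrained oscillator trace
\be
\Xi(v)=\prod_{s,n}\big(1\mp e^{-\beta\delta_s(n/\ell)}\big)^{\mp1}
\ee
converges. Upper signs refer to bosons throughout. Dividing the weights by $\Xi(v)$ gives a probability distribution in which the $N_{s,n}$ are independent, with means $\bar n_s(n/\ell)$, where $\bar n_s=(e^{\beta\delta_s}\mp1)^{-1}$. Integrating over $p_\perp$ in a volume $V_d$, we obtain the identity
\be\label{exact}
Z(\ell)=V_d\Big(\frac{\ell}{2\pi\alpha'\beta}\Big)^{d/2}e^{-\beta(p^++E_0)}\;\Xi(v)\;\Prob_v(\cN=0),
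\qquad v\in I .
\ee
Writing a constrained count as a probability in this way is Khinchin's method \cite{Kh}.

The large $\ell$ behavior of $\Xi$ is governed by the pressure of the {\em undeformed} world-sheet gas,
\be\label{P}
P(\beta;v,\nu)=\sum_s\frac{\mp1}{\beta}\int_{-\infty}^\infty dk\,\log\Big(1\mp e^{-\beta(\eps_s(k)-vk-\nu\cdot j_s)}\Big).
\ee
Its domain $\Omega$ consists of the $(v,\nu)$ with $|v|<1$ for which all massive bosons have a positive gap. The set $\Omega$ is open and convex. The function $P$ is smooth and convex on $\Omega$, strictly so in the plane spanned by $v$ and the direction $t$. By (b), both $\Omega$ and $P$ are invariant under $v\to-v$ and under $\nu\to-\nu$ separately. Each term of $P$ decreases strictly with $\beta$.

Changing the variable $k\to k-\lambda q_s$ in (\ref{delta}) removes the shift from $\eps_s$, but it leaves a term $v\lambda q_s$. The pressure of the deformed gas is therefore
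\be\label{f}
f(v)=P(\beta;\,v,\,\mu-\lambda v\,t).
\ee
The deformation is invisible at $v=0$, which is the observation of \cite{G}. At $v\neq0$ it acts as a shift of the chemical potential for $Q$. Appendix B shows that
\be\label{Xi}
\Xi(v)=\Big(\frac{\beta\sqrt{1-v^2}}{2\pi\ell}\Big)^{d}\,e^{\beta\ell f(v)}\,\big(1+o(1)\big).
\ee

\section{The UV asymptotics}

\subsection{The saddle point}

The probability in (\ref{exact}) can be evaluated simply if $v$ is chosen so that $\cN$ is centered at zero. We have
\be\label{fp}
f'(v)=\sum_s\int dk\;k\,\bar n_s,\qquad
f''(v)=\beta\sum_s\int dk\;k^2\,\bar n_s(1\pm\bar n_s)>0 .
\ee
We claim that $f'$ has exactly one zero $v_*$ in $I=(v_-,v_+)$.

Let $v$ increase to $v_+$. The occupation numbers decrease at $k<0$ and increase at $k>0$. So the negative part of $f'$ stays bounded, and monotone convergence applies to the positive part. There are two cases.

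If $v_+=1$, then by (a) a fermionic $\delta_s(k)$ at $v=1$ stays bounded as $k\to+\infty$, and $\int_0^\infty k\,\bar n_s\,dk$ diverges.

If $v_+<1$, then at $v=v_+$ some massive boson has $\delta_s(k_0)=0$. Since $\delta_s(k_0)$ was positive for smaller $v$, we have $k_0>0$. The Lipschitz bound $\delta_s(k)\le C|k-k_0|$ makes the same integral diverge at $k_0$.

Thus $f'\to+\infty$ at $v_+$. In the same way $f'\to-\infty$ at $v_-$, and the claim follows from $f''>0$. We write
\be\label{Pi}
\Pi_\lambda(\beta,\mu)=f(v_*)=\min_{v\in I}P(\beta;\,v,\,\mu-\lambda v\,t).
\ee

At $v=v_*$, the variable $\cN$ has mean $O(\ell)$ and variance $\sigma^2\sim\ell^3f''(v_*)/\beta$. In appendix C we prove the local limit theorem $\Prob_{v_*}(\cN=0)\sim1/\sqrt{2\pi\sigma^2}$. Combining it with (\ref{exact}), (\ref{Xi}) and (d) gives our main formula:
\be\label{main}
\boxed{\;Z(\ell)=V_d\Big(\frac{\beta(1-v_*^2)}{8\pi^3\alpha'\ell}\Big)^{d/2}
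\Big(\frac{\beta}{2\pi\ell^3f''(v_*)}\Big)^{1/2}
e^{-\beta\ell\,(\kappa-\Pi_\lambda)}\,\big(1+o(1)\big),\;}
\ee
where
\be
\kappa=\frac1{\alpha'}+e_0 .
\ee

\subsection{The Hagedorn temperature}

By the implicit function theorem $\Pi_\lambda$ is smooth in $\beta$, and it is strictly decreasing because $P$ is. It diverges as $\beta\to0$, since a fermionic $\delta_s$ is bounded above by $2|k|+C$ uniformly in $v$. As $\beta\to\infty$ only a possible Fermi sea contributes to it. We assume that $\kappa$ exceeds this limit, as otherwise $T_H=0$. The Fermi sea term and $e_0$ are both $O(m_0^2)$, so the assumption holds at weak curvature, $\alpha'm_0^2\ll1$.

It follows from (\ref{main}) that $\cZ$ converges for $\beta>\beta_H$ and diverges for $\beta<\beta_H$, where $\beta_H=1/T_H$ is the unique solution of
\be\label{hag}
\boxed{\;\min_{v\in I}\,P(\beta_H;\,v,\,\mu-\lambda v\,t)=\frac1{\alpha'}+e_0 .\;}
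\ee
At $\beta=\beta_H$ we have
\be\label{amp}
Z(\ell)\sim A\,\ell^{-(d+3)/2},
\ee
with $A$ read from (\ref{main}). So $\cZ$ is finite at $T_H$ for all $\lambda$ and $\mu$. For \mng\ the power is $\ell^{-7/2}$.

For $d=0$ this power corresponds to the square-root singularity found in \cite{BLT,HMP}. For $d=8$ it is the flat-space power $\ell^{-11/2}$.

\section{The dependence on the deformation}

Since $P$ is even in $v$, $T_H$ is even in $\lambda$, and we take $\lambda\ge0$. We denote the dipole charge density of the undeformed gas by
\be
\rho_Q(\beta,\mu)=t\cdot\partial_\nu P(\beta;0,\mu),
\ee
and we write $P_{vv}=\partial_v^2P$ and $P_{QQ}=(t\cdot\partial_\nu)^2P$. When $0\in I$, (\ref{f}) gives
\be\label{f0}
f'(0)=-\lambda\rho_Q,\qquad f''(0)=P_{vv}+\lambda^2P_{QQ}.
\ee
At $\lambda=0$ the minimum in (\ref{Pi}) is at $v_*=0$, so $\Pi_0=P(\beta;0,\mu)$.

\subsection{The criterion for universality}

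Let $\mu$ be admissible at $\lambda=0$. Then exactly one of the following holds:
\be\label{crit}
\begin{array}{ll}
\rho_Q(\beta_H(0),\mu)=0: & T_H(\lambda)=T_H(0)\ \text{ for all }\lambda,\\[3pt]
\rho_Q(\beta_H(0),\mu)\neq0: & T_H(\lambda)\ \text{ is strictly increasing on }[0,\infty).
\end{array}
\ee

In the first case, (\ref{f0}) shows that $v_*=0$ at $\beta=\beta_H(0)$ for every $\lambda$. Hence $\beta_H(0)$ solves (\ref{hag}) for every $\lambda$.

For the second case take $0\le\lambda_1<\lambda_2$ and put $\beta_1=\beta_H(\lambda_1)$. It suffices to show that $\Pi_{\lambda_2}(\beta_1)<\kappa$.

If $\lambda_1=0$, then the function $f$ for $\lambda_2$ has $f(0)=\kappa$ and $f'(0)\neq0$, so its minimum is below $\kappa$.

If $\lambda_1>0$, let $v_1$ be the minimizer for $(\lambda_1,\beta_1)$. We cannot have $v_1=0$, since this would give both $\beta_1=\beta_H(0)$ and $\rho_Q=0$. The choice $v_2=\lambda_1v_1/\lambda_2$ leaves the argument $\mu-\lambda vt$ unchanged and lowers $|v|$. As $P$ is even and strictly convex in $v$,
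\be
\Pi_{\lambda_2}(\beta_1)\le P(\beta_1;v_2,\mu-\lambda_1v_1t)<P(\beta_1;v_1,\mu-\lambda_1v_1t)=\kappa .
\ee
This proves (\ref{crit}).

The same rescaling of $v$ shows that the set of admissible $\mu$ grows with $\lambda$. If $\mu$ is admissible at some $\lambda_1>0$ but not at $\lambda=0$, then $v_1\neq0$ automatically, and $T_H$ is again strictly increasing for $\lambda\ge\lambda_1$.

For small $\lambda$, (\ref{f0}) gives $v_*=\lambda\rho_Q/P_{vv}+O(\lambda^3)$. Therefore
\be
T_H(\lambda)=T_H(0)+\frac{\lambda^2\rho_Q^2}{2P_{vv}\,\partial_TP}+O(\lambda^4),
\ee
with all quantities evaluated at the undeformed Hagedorn point.

\subsection{Large deformation and the neutral sector}

Define
\be
\Pi_\infty(\beta,\mu)=\min_uP(\beta;0,\mu-ut).
\ee
By (b) and (c) the allowed values of $u$ form a bounded interval. At each end a charged boson becomes gapless and $\partial_uP$ diverges, as in section 4.1. So there is a unique minimizer $u_*$, and it is the point where $\rho_Q=0$.

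Since $P(\beta;v,\nu)\ge P(\beta;0,\nu)$, and since $v=u_*/\lambda$ is allowed for large $\lambda$,
\be
\Pi_\infty\le\Pi_\lambda\le P(\beta;u_*/\lambda,\mu-u_*t)\longrightarrow\Pi_\infty .
\ee
Thus $T_H(\lambda)$ tends to the solution $T_H(\infty)$ of $\Pi_\infty=\kappa$. Equivalently,
\be\label{lim}
\lim_{\lambda\to\infty}T_H(\lambda,\mu)=\max_u\,T_H(0,\mu-ut).
\ee
The first case of (\ref{crit}) occurs only at the maximizer in (\ref{lim}). So universality holds at exactly one point of each admissible line parallel to $t$. For \mng\ these points form a curve through the origin in the rectangle $|\mu_i|<M_i$.

The limit (\ref{lim}) has a direct meaning. Restrict the trace (\ref{Z}) to $Q=0$. We may then replace $\mu$ by $\mu-u_*t$ and use (\ref{exact}) at $v=0$, with $\Prob(\cN=0,Q=0)$ as the last factor. By (\ref{f0}), both $\cN$ and $Q$ are centered.

The covariance matrix of $(\ell^{-3/2}\cN,\ell^{-1/2}Q)$ tends to
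\be
\frac1\beta\begin{pmatrix}P_{vv}+\lambda^2P_{QQ}&-\lambda P_{QQ}\\-\lambda P_{QQ}&P_{QQ}\end{pmatrix},
\ee
whose determinant does not depend on $\lambda$. The two-dimensional local limit theorem of appendix C gives
\be\label{neutral}
Z_{Q=0}(\ell)=V_d\Big(\frac{\beta}{8\pi^3\alpha'\ell}\Big)^{d/2}
\frac{\beta}{2\pi\ell^2\sqrt{P_{vv}P_{QQ}}}\;e^{-\beta\ell(\kappa-\Pi_\infty)}\,\big(1+o(1)\big),
\ee
with the derivatives taken at $(0,\mu-u_*t)$.

The whole leading term of (\ref{neutral}) is independent of the deformation, and its Hagedorn temperature is $T_H(\infty)$. At the level of $T_H$, a large deformation therefore acts as a projection onto dipole-neutral strings.

\subsection{Vanishing chemical potentials}

At $\mu=0$ we have $\rho_Q=0$ by (b). So $T_H$ is independent of $\gamma$ for all three waves, including the KS wave. For \mng\ with $e_0=0$, (\ref{hag}) reduces to the Hagedorn equation of \cite{G}.

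The coefficient in (\ref{amp}) is not universal. From (\ref{main}) and (\ref{f0}),
\be\label{ratio}
\frac{A(\lambda)}{A(0)}=\Big(1+\lambda^2\,\frac{P_{QQ}}{P_{vv}}\Big)^{-1/2}.
\ee
This is the change of width noticed in \cite{HMP}. For \mng, expanding the logarithms in (\ref{P}) gives
\begin{align}
P_{vv}&=\frac{8\pi^2}{3\beta_H^2}+\sum_{s:\,M_s>0}\,\sum_{r\ge1}(\pm1)^{r+1}\,2M_s^2K_2(r\beta_HM_s),\nonumber\\
P_{QQ}&=\sum_{s:\,M_s>0}q_s^2\sum_{r\ge1}(\pm1)^{r+1}\,2r\beta_HM_sK_1(r\beta_HM_s).
\end{align}
At weak curvature $P_{vv}\simeq8\pi^2/\beta_H^2$ and $P_{QQ}\simeq8\pi/(\beta_Hm_0)$. The ratio (\ref{ratio}) then becomes $(1+\frac12\bar\gamma^2m_0\sqrt{\alpha'})^{-1/2}$.

\subsection{Explicit results}

The criterion (\ref{crit}) is easy to apply.
\begin{itemize}
\item For \mng\ with $\mu_y=\mu_z$, and for the KS wave with a potential for $Q$, $T_H$ is independent of $\gamma$ only at $\mu=0$. For any other value, (\ref{lim}) says that $T_H$ rises towards its value at $\mu=0$.
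\item For the $\beta$-deformed $\cN=4$ wave with potentials $\mu_2,\mu_3$ for the two R-charges, exchanging the two planes shows that $\rho_Q=0$ when $\mu_2=\mu_3$. So $T_H$ is independent of the deformation if and only if $\mu_2=\mu_3$.
\end{itemize}

For \mng\ we can also give closed formulas. Substituting $k=M_s\sinh\theta$ in (\ref{P}) and shifting $\theta$ by ${\rm artanh}\,v$ gives
\be\label{boost}
P(\beta;v,\nu)=P\Big(\beta\sqrt{1-v^2};\;0,\;\frac{\nu}{\sqrt{1-v^2}}\Big).
\ee
For $\beta m_0\to0$ the standard high-temperature expansion is
\be\label{highT}
P(\beta;0,\nu)=\frac{4\pi^2}{\beta^2}-\frac{2\pi}{\beta}S(\nu)+o\Big(\frac{m_0}{\beta}\Big),\qquad
S(\nu)=\sqrt{\tfrac19m_0^2-\nu_y^2}+\sqrt{m_0^2-\nu_z^2}.
\ee
The first term is the massless gas. The second comes from the zero Matsubara modes of the two complex bosons, each of which gives $-\beta^{-1}\int dk\,\log[(k^2+M_i^2-\nu_i^2)/k^2]$.

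{\em Weak curvature.} Let $\alpha'\to0$ with $m_0$, $\mu$ and $g=\lambda^2\sqrt{\alpha'}$ fixed. By (\ref{adm}), $u=\lambda v$ is bounded, so $v^2=\sqrt{\alpha'}\,u^2/g$ is small. Inserting (\ref{boost}) and (\ref{highT}) in (\ref{hag}) gives
\be\label{weak}
\frac{T_H}{T_0}=1+\frac{\sqrt{\alpha'}}{2}\,\max_u\Big[S(\mu-ut)-\frac{u^2}{g}\Big]+o(\sqrt{\alpha'}),
\ee
where $u$ ranges over $|\mu_i-u|\le M_i$. As $g\to0$ the bracket becomes $S(\mu)$, which has the form known for rotating strings without a $B$-field \cite{BCCC}. At finite $g$ the deformation changes the first correction to the flat-space temperature.

{\em The massless limit.} Let $m_0\to0$ at fixed $\lambda$, a limit also considered in \cite{G}. Take $\mu_y=\mu_z=\mu_Q$ with $|\mu_Q|<\lambda$. The interval (\ref{adm}) shrinks to the point $v=\mu_Q/\lambda$. By (\ref{boost}), $P\to4\pi^2/[\beta^2(1-v^2)]$, and therefore
\be
T_H\to T_0\sqrt{1-\mu_Q^2/\lambda^2}.
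\ee
Here the deformation affects $T_H$ at leading order.

\section{A compact null direction}

In \cite{HW} the deformation drops out because a twisted boundary condition has no effect on an infinitely long spin chain. We now show how this fits with (\ref{crit}).

Compactify $x^-$, so that $p^+=K/R_-$ with $K$ a positive integer. The oscillator spectrum is unchanged. Level matching becomes $\cN=wK$, where $w$ is the winding number \cite{Sug}. Let $\mu$ be admissible at $\lambda=0$, and sum over $w$. Then (\ref{exact}) holds at $v=0$, with $\Prob_0(\cN\in K{\mathbb Z})$ as the last factor.

Appendix C shows that this probability is $1/K$, up to a relative error that is exponentially small in $K$. Hence, at fixed $R_-$ and with $\ell=\alpha'K/R_-$,
\be\label{dlcq}
Z_K=\frac{V_d}{K}\Big(\frac{\beta}{8\pi^3\alpha'\ell}\Big)^{d/2}e^{-\beta\ell\,[\kappa-P(\beta;0,\mu)]}\,\big(1+o(1)\big).
\ee
Neither the exponent nor the coefficient depends on $\lambda$. The Hagedorn temperature of $\sum_KZ_K$ is the undeformed value $T_H(0)$ at every radius.

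Suppose now that $\lambda\rho_Q\neq0$ and $T_H(0)<T<T_H(\lambda)$. Then the partition function diverges for every finite $R_-$, although it converges in the non-compact wave.

The states responsible can be identified. By (\ref{f0}), the mean of $\cN$ at $v=0$ is $-\lambda\rho_Q\ell^2+O(\ell)$, and the mean of $Q$ is $\rho_Q\ell+O(1)$. The dominant strings therefore have winding number
\be
w\simeq-\alpha'\lambda\,Q/R_- .
\ee
By winding, they satisfy level matching at no cost in entropy. But $w$ reaches one only when $\ell$ is of order $R_-/(\alpha'\lambda|\rho_Q|)$. These states are lost if $R_-\to\infty$ is taken before $\ell\to\infty$.

\section{Discussion and outlook}

The Hagedorn temperature of a deformed plane wave does in general detect the deformation. It fails to do so in \cite{G,HMP} because the ensembles used there are symmetric under $Q\to-Q$. G\"ursoy stressed that independence of $\gamma$ is necessary but not sufficient for a quantity to belong to pure SYM, and suggested that a symmetry might hide the dependence. Equation (\ref{crit}) identifies this mechanism and gives the exact condition for it. The asymptotics (\ref{neutral}) of the neutral sector passes the test at all chemical potentials.

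We have not treated the full \mng\ or KS backgrounds, where the large charge that defines $p^+$ is an integer. Section 6 suggests that $T_H(\lambda)$ then governs the strings that are long but still described by the Penrose limit, while much longer strings return to $T_H(0)$. This is an expectation, and we have not derived it. The twisted spin chain of $\beta$-deformed $\cN=4$ SYM would be a natural place to test it.

Two cases remain open within the plane waves. One is the boundary of the admissible region, where bosonic modes become gapless. The other is a wave without the symmetries (b), where $\rho_Q$ need not vanish even at $\mu=0$.

\appendix

\section{The Klebanov-Strassler wave}

The undeformed wave \cite{GPSS} has three flat directions, a real coordinate $w_0$ and complex coordinates $w_1,w_2$. Their squared masses are
\be
M_0^2=(4a-\tfrac45)m_0^2,\qquad M_1^2=(4a-\tfrac35)m_0^2,\qquad M_2^2=m_0^2,
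\ee
where $a\approx0.255$ is the ratio $a_1/a_0$ of \cite{GPSS}. The fluxes are
\be
F_3\propto i\,dx^+\wedge\big(\tfrac13dw_1\wedge d\bar w_1+dw_2\wedge d\bar w_2\big),\qquad
H_3\propto i\,dx^+\wedge\big(dw_1\wedge d\bar w_2-d\bar w_1\wedge dw_2\big).
\ee
The torus of the deformation is generated by the large charge that defines $p^+$ and by the charge $J_A$ of \cite{GPSS}, under which $w_1$ and $w_2$ have charge one. In the Penrose limit the deformation is thus a TsT transformation along $x^-$ and $Q=J_A$. By \cite{Fro}, it shifts the momenta as in (\ref{spec}). The spinor weights give four fermions with $q_s=0$ and four with $q_s=\pm1$, so (c) holds.

For (b) we use two symmetries. The rotation $w_2\to-w_2$ reverses $H_3$ and preserves $F_3$, and so does world-sheet parity. Their product is a symmetry that reverses $k$ and preserves $Q$. The rotation $(w_1,w_2)\to(\bar w_1,-\bar w_2)$ reverses $F_3$ and preserves $H_3$, and so does $(-1)^{F_L}$. Their product is a symmetry that reverses $Q$ and preserves $k$.

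For (a), the charged bosons have \cite{GPSS}
\be
\eps_\pm^2=k^2+\tfrac12(M_1^2+M_2^2)\pm\tfrac12\sqrt{(M_2^2-M_1^2)^2+8am_0^2k^2}.
\ee
Since $2a<1$, the product $\eps_+^2\eps_-^2=(k^2+M_1^2)(k^2+m_0^2)-2am_0^2k^2$ is positive. So both branches are gapped and Lipschitz, and they differ from $|k|$ by a bounded amount.

The fermionic frequencies at fixed charge are eigenvalues of a Hermitian matrix $k\sigma_3+{\rm const}$. Reality of the fields and the two symmetries above make this spectrum symmetric about zero. Its non-negative half is Lipschitz and differs from $|k|$ by a bounded amount, by Weyl's eigenvalue inequality. All the $\eps_s$ are piecewise algebraic, so (d) follows from appendix B.

\section{Mode sums and the zero-point energy}

Let $F$ be absolutely continuous, with $F$ and $F'$ integrable. The Euler-Maclaurin formula gives
\be\label{EM}
\sum_nF(n/\ell)-\ell\int F\,dk=\int\big(\{\ell k\}-\tfrac12\big)F'(k)\,dk ,
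\ee
where $\{\cdot\}$ is the fractional part. The right side tends to zero by the Riemann-Lebesgue lemma. If $F$ is only integrable and of bounded variation, the left side is $O(1)$. If $F'$ has bounded variation, a second integration by parts bounds it by ${\rm Var}(F')/(12\ell)$.

For fermions and massive bosons, (\ref{EM}) applies to $F=\mp\log(1\mp e^{-\beta\delta_s})$. For a flat boson we use the modular transformation of the Dedekind function,
\be
\prod_{n\ge1}(1-e^{-xn})^{-1}=\sqrt{\frac{x}{2\pi}}\;e^{\pi^2/6x}\,\big(1+o(1)\big),\qquad x=\frac{\beta(1\pm v)}{\ell}.
\ee
The two exponentials reproduce the term of this boson in $\beta\ell f(v)$. The two square roots give $\beta\sqrt{1-v^2}/(2\pi\ell)$. This proves (\ref{Xi}).

The zero-point energy is the limit as $\eta\to0$ of
\be
\tfrac12\sum_{s,n}\pm F_s(n/\ell+\lambda q_s),\qquad F_s=\eps_se^{-\eta\eps_s}.
\ee
The divergences cancel between bosons and fermions \cite{BC}. In our examples each $\eps_s$ is Lipschitz and piecewise algebraic, so $\eps_s$ and $\eps_s'$ have finitely many intervals of monotonicity. Hence $F_s'=\eps_s'(1-\eta\eps_s)e^{-\eta\eps_s}$ has variation bounded uniformly in $\eta$. It follows that
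\be
E_0=e_0\ell+O(1/\ell),\qquad e_0=\lim_{\eta\to0}\tfrac12\sum_s\pm\int F_s\,dk .
\ee
The shift by $\lambda q_s$ has dropped out of the integral, which proves (d).

For \mng,
\be
e_0=-\tfrac12\sum_s\pm M_s^2\log M_s=-\big(\log3-\tfrac89\log2\big)m_0^2 .
\ee
A sharp cutoff on $n$ would add $\frac12\lambda^2\sum_s\pm q_s^2$, which vanishes. The regularization used in the main text of \cite{G} sets $e_0=0$. Our results hold with either value.

\section{The level-matching probabilities}

We set $m_0=1$ and fix $\beta$, $\lambda$, $\mu$ and $v\in I$. The positive constants $c,c',C$ do not depend on $\ell$.

{\em Moments.} The functions $k\bar n_s$ and $q_s\bar n_s$ have bounded variation, including for the flat bosons. By appendix B,
\be
\langle\cN\rangle=\ell^2f'(v)+O(\ell),\qquad \langle Q\rangle=\ell\sum_sq_s\int\bar n_s\,dk+O(1).
\ee
The covariance matrix of $X=(\ell^{-3/2}\cN,\ell^{-1/2}Q)$ is a Riemann sum. It converges to the positive definite matrix
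\be
\Sigma=\sum_s\int dk\;\bar n_s(1\pm\bar n_s)\begin{pmatrix}k^2&kq_s\\kq_s&q_s^2\end{pmatrix}.
\ee
The fourth central moment of $N_{s,n}$ is at most $C\bar n_s(1+\bar n_s)^3$. The function $(k^4+q_s^4)\,\bar n_s(1+\bar n_s)^3$ is bounded and decays exponentially. So the fourth central moments of the independent terms of $X$ add up to $O(1/\ell)$. By Lyapunov's theorem, $X-\langle X\rangle$ converges to a Gaussian with covariance $\Sigma$.

{\em A bound on the characteristic function.} Let $\phi(\theta,\psi)=\langle e^{i\theta\cN+i\psi Q}\rangle$, with $|\theta|,|\psi|\le\pi$. It is a product over modes, and each factor has modulus at most one. A fermionic factor has squared modulus
\be
1-2\bar n_s(1-\bar n_s)\big[1-\cos(n\theta+q_s\psi)\big].
\ee
Keep only the two fermions of (c), and only the modes $1\le n\le L=\lfloor\ell\rfloor$. For these modes $\bar n_s(1-\bar n_s)\ge c$. Then $|\phi|\le e^{-c(S_0+S_1)}$, where
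\be
S_q=\sum_{n=1}^L\big[1-\cos(n\theta+q\psi)\big].
\ee

For $|\theta|\le\pi/L$, the inequality $1-\cos x\ge2x^2/\pi^2$ gives $S_0\ge2L^3\theta^2/(3\pi^2)$. For $|\theta|\ge\pi/L$ we have
\be
\sum_{n=1}^L\cos n\theta\le\frac{1}{2|\sin(\theta/2)|}\le\frac L2 ,
\ee
so $S_0\ge L/2$. Finally, $1-\cos(x-y)\le2(1-\cos x)+2(1-\cos y)$ gives $S_0+S_1\ge\frac12L(1-\cos\psi)$. Together these imply, for large $\ell$,
\be\label{bound}
|\phi(\theta,\psi)|\le\exp\Big(-c'\big[\min(\ell^3\theta^2,\ell)+\ell\psi^2\big]\Big).
\ee

{\em The three probabilities.} First, let $v=v_*$, so that $\ell^{-3/2}\langle\cN\rangle\to0$. We have
\be
\Prob(\cN=0)=\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,\phi(\theta,0).
\ee
By (\ref{bound}), the region $|\theta|>1/\ell$ contributes $O(e^{-c'\ell})$. In the rest put $\theta=\ell^{-3/2}x$. The integrand tends to $e^{-\Sigma_{11}x^2/2}$ and is dominated by $e^{-c'x^2}$. Hence $\Prob(\cN=0)\sim(2\pi\ell^3\Sigma_{11})^{-1/2}$, with $\Sigma_{11}=f''(v_*)/\beta$. This is the result used in (\ref{main}).

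Second, in the setting of section 5.2 we have $\langle X\rangle\to0$. The same argument, with a further integral over $\psi=\ell^{-1/2}y$, gives
\be
\Prob(\cN=0,Q=0)\sim\frac{1}{2\pi\ell^2\sqrt{\det\Sigma}} .
\ee
This is the result used in (\ref{neutral}).

Third, in the compact case,
\be
\Prob(\cN\in K{\mathbb Z})=\frac1K\sum_{j\ {\rm mod}\ K}\phi(2\pi j/K,0).
\ee
The term $j=0$ gives $1/K$. In every other term $|\theta|\ge2\pi/K$, so $\ell^3\theta^2\ge4\pi^2(\alpha'/R_-)^2\ell$. The bound (\ref{bound}), which does not require $\cN$ to be centered, makes these terms exponentially small in $\ell$. This gives (\ref{dlcq}).

\end{document}
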